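\documentclass[leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:lc}}
\newtheorem*{introB}{Theorem \ref{thm:parabolic}}
\newtheorem*{introC}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\B}{\operatorname{B}}
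\let\epsilon\varepsilon
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\URep}{URep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Index}{index}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\VN}{VN}

\title{Frobenius reciprocity for unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when induction of unitary representations has an adjoint functor. For a closed subgroup $H$ of an arbitrary locally compact group $G$, induction and restriction have adjoints exactly when $[G:H]$ is finite, which settles a question of Crisp. For a reductive group over any local field, parabolic induction has a two-sided adjoint on the category of all unitary representations; this was previously known for tempered representations of real groups. Over a non-archimedean field the Jones index of the functor equals the index of the Weyl groups. Conversely, in characteristic zero, induction from a subquotient of a reductive group has an adjoint only if it is parabolic up to finite index. As applications, we describe the systems of imprimitivity of irreducible representations of reductive groups, and we identify the adjoint of parabolic induction with a Haagerup tensor product.
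\end{abstract}

\maketitle

\section{Introduction}

Frobenius reciprocity for finite groups says that induction and restriction are adjoint functors. It has been clear since the work of Mackey \cite{Mackey1,Mackey2} that this does not carry over literally to unitary representations of locally compact groups. The known substitutes either hold only almost everywhere for Plancherel measure, or use representations on spaces other than Hilbert spaces, as in \cite{Moore} and \cite{Crisp}. This paper asks when the literal statement is true: when does an induction functor between categories of unitary representations have an adjoint?

Crisp \cite{Crisp} answered the corresponding question for operator modules over group $C^*$-algebras. There, induction from a closed subgroup $H\subseteq G$ has a left adjoint if and only if $H$ is cocompact, and restriction has one if and only if $H$ is open. For unitary representations he excluded adjoints for subgroups of infinite index when $G$ is compact or $H$ is normal, and left the general case open \cite[Corollary 4.7 and Remark 4.8]{Crisp}. Our first result settles it, by a short direct argument.

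\begin{introA}
Let $H$ be a closed subgroup of a locally compact group $G$. Each of the functors $\Ind_H^G$ and $\Res^G_H$ on unitary representations has an adjoint, on either side, if and only if $[G:H]$ is finite.
\end{introA}

In practice one seldom induces all representations of $H$. One fixes a closed normal subgroup $N$ of $H$ and induces those that are trivial on $N$. This gives a functor
\[
\Ind_{H,N}^G:\URep(H/N)\to\URep(G),
\]
whose main example is parabolic induction $\Ind_{P,U}^G$, where $P=LU$ is a parabolic subgroup of a reductive group. For smooth representations of $p$-adic groups, parabolic induction has adjoints on both sides, by Bernstein's second adjoint theorem \cite{Bernstein87}. Clare, Crisp and Higson \cite{CCH1,CCH2} constructed a two-sided adjoint for \emph{tempered} unitary representations of real groups. (The introduction of \cite{Crisp} writes $\URep$ when quoting this result, but the result concerns reduced group $C^*$-algebras.)

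Their construction uses the description of the tempered dual by Weyl groups and intertwining operators, and that description does not extend to the rest of the unitary dual. For example, a unitary character of the Siegel parabolic subgroup of $\mathrm{U}(n,n)$ can induce to a sum of $n+1$ irreducible representations \cite{KV}, although the group $\Norm_G(L)/L$ has order two. We show that the adjoint exists nonetheless, on all unitary representations and over all local fields. In the following statement $W_G$ and $W_L$ are the relative Weyl groups, and the \emph{index} of a functor is the Jones index recalled in Definition \ref{def:index}.

\begin{introB}
Let $P=LU$ be a parabolic subgroup of a reductive group $G$ over a local field. Then $\Ind_{P,U}^G:\URep(L)\to\URep(G)$ has a two-sided adjoint. Its index is finite and at least $[W_G:W_L]$, with equality if the field is non-archimedean.
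\end{introB}

Our main result adds a converse. Among all closed subgroups of a reductive group, algebraic or not, Frobenius reciprocity singles out the parabolic ones.

\begin{introC}
Let $G$ be a reductive group over a local field of characteristic zero, and let $N\trianglelefteq H$ be closed subgroups of $G$. Then $\Ind_{H,N}^G$ has an adjoint if and only if there is a parabolic subgroup $P=LU$ with $U\subseteq N\subseteq H\subseteq P$ and $[P:H]<\infty$.
\end{introC}

Section \ref{sec:applications} gives three applications. The first bounds the commuting algebra of a representation of a $p$-adic group that is parabolically induced from an arbitrary irreducible unitary representation. The second says that, in characteristic zero, every system of imprimitivity of an irreducible unitary representation of a reductive group is based on a space $G/H$ with $H$ open in a parabolic subgroup. The third says that the parabolic restriction functor of Crisp and Higson \cite{CH}, which is a Haagerup tensor product over the full group $C^*$-algebra, takes Hilbert spaces to Hilbert spaces.

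The proofs need no classification of unitary representations, but they do use several earlier ideas. The relation between adjoint functors and finite index comes from \cite{LR} and \cite{KPW}. The formula for the index as the squared norm of a multiplicity matrix is known for algebras with finite-dimensional centres \cite{GL}. The bounds on multiplicities come from Bernstein and Zelevinsky \cite{BZ} for $p$-adic groups, and from Kobayashi and Oshima \cite{KO} and Kitagawa \cite{Kitagawa} for real groups. For the converse we show that the annihilator of the Lie algebra of $H$ consists of nilpotent elements. Over $\R$ this is closely related to the results of \cite{HHO} on wave front sets of induced representations, and over $\Q_p$ it adapts Howe's study of $K$-types \cite{Howe}. The passage from nilpotency to a parabolic subalgebra is classical \cite[VIII, \S10]{Bourbaki}, and underlies the theorem of Ozeki and Wakimoto \cite{OW} that polarisations in semisimple Lie algebras are parabolic.

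Two questions remain open. We do not determine the exact index of parabolic induction for archimedean groups, and we do not prove the converse in positive characteristic.

\section{Preliminaries from category theory and representation theory}\label{sec:prelims}

We write $\URep(G)$ for the category of unitary representations of a locally compact group $G$, on Hilbert spaces of any dimension. Its morphism spaces $\B_G(X,Y)$ consist of the bounded intertwining operators. A representation has \emph{finite length} if it is a finite direct sum of irreducible ones.

\subsection{Adjoint functors and their index}

A \emph{$*$-functor} between categories of Hilbert space representations is a functor that is linear on morphisms and commutes with taking adjoint operators. It is contractive on morphisms and preserves finite orthogonal sums.

Let $\cF$ be a $*$-functor with a left adjoint $\cR$, about which we assume nothing further. The unit $\eta_Y:Y\to\cF\cR Y$ gives natural bijections
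\begin{equation}\label{eq:adj}
\B(\cR Y,X)\longrightarrow\B(Y,\cF X),\qquad t\longmapsto\cF(t)\eta_Y,
\end{equation}
whose inverses are given by the counit as $T\mapsto\epsilon_X\cR(T)$. Each map \eqref{eq:adj} is bounded and linear, so it is an isomorphism of Banach spaces by the open mapping theorem.

Taking adjoint operators shows that the functor $T\mapsto\cR(T^*)^*$ is right-adjoint to $\cF$, and a right adjoint gives a left adjoint in the same way. We may therefore say that $\cF$ \emph{has an adjoint} without naming a side. An adjoint that is itself a $*$-functor is two-sided.

\begin{definition}[cf.\ \cite{LR,GL}]\label{def:index}
The \emph{index} of a $*$-functor $\cF$ is
\[
\Index\cF=\inf\|\eta\|^2\|\epsilon\|^2\in[0,\infty].
\]
The infimum is over all adjunctions \eqref{eq:adj} in which $\cR$ is a $*$-functor, and $\|\eta\|=\sup_Y\|\eta_Y\|$, $\|\epsilon\|=\sup_X\|\epsilon_X\|$.
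\end{definition}

For such an adjunction the maps \eqref{eq:adj} have norm at most $\|\eta\|$, and their inverses have norm at most $\|\epsilon\|$. The next lemma is the argument of \cite[Lemma 4.5]{Crisp}.

\begin{lemma}\label{lem:finite}
If a $*$-functor $\cF$ has an adjoint, then $\cF\sigma$ has finite length for every irreducible $\sigma$.
\end{lemma}

\begin{proof}
By Schur's lemma $\B(\cR\cF\sigma,\sigma)$ is a Hilbert space. By \eqref{eq:adj} it is isomorphic as a Banach space to the von Neumann algebra $\B(\cF\sigma,\cF\sigma)$. That algebra is therefore reflexive, and hence finite-dimensional.
\end{proof}

\subsection{The multiplicity matrix}

Let $A$ and $B$ be separable $C^*$-algebras of type I, and let $F$ be a countably generated $C^*$-correspondence from $A$ to $B$. Let $\cF=F\otimes_B-$ be the associated functor on nondegenerate Hilbert space representations \cite{Rieffel}. Its \emph{multiplicity matrix} is
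\[
m(\pi,\sigma)=\dim\B_A(\pi,\cF\sigma)\qquad(\pi\in\widehat A,\ \sigma\in\widehat B).
\]
Its \emph{graph} has vertex set $\widehat A\sqcup\widehat B$, with $m(\pi,\sigma)$ edges between $\pi$ and $\sigma$. We write $\|m\|$ for the norm of $m$ as an operator $\ell^2(\widehat B)\to\ell^2(\widehat A)$. The following partial converse to Lemma \ref{lem:finite} is proved in the appendix.

\begin{proposition}\label{prop:criterion}
Suppose there is an integer $n$ such that each $\cF\sigma$, for $\sigma\in\widehat B$, is a sum of at most $n$ irreducible representations, and each connected component of the graph has at most $n$ vertices. Then $\cF$ has a two-sided adjoint $*$-functor $\cR$, which satisfies $\cR\pi\cong\bigoplus_\sigma\sigma^{\oplus m(\pi,\sigma)}$ for $\pi\in\widehat A$. Moreover $\Index\cF=\|m\|^2<\infty$.
\end{proposition}

\subsection{Reductive groups}\label{subsec:reductive}

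A \emph{reductive group} over a local field $k$ is the group $G=\mathbf G(k)$ of points of a connected reductive $k$-group. Parabolic and Levi subgroups are groups of $k$-points too. Fix a minimal parabolic subgroup $P_0=M_0U_0$. Each standard Levi subgroup $L$ has a relative Weyl group $W_L\subseteq W_G$.

By theorems of Harish-Chandra and Bernstein \cite{Bernstein74}, irreducible unitary representations of $G$ are admissible, and $G$ is of type I. We identify an admissible unitary representation with its Harish-Chandra module if $k$ is archimedean, and with its space of smooth vectors otherwise. This does not change multiplicities. We write $i_M^L$ for normalised parabolic induction of admissible representations between standard Levi subgroups and, for non-archimedean $k$, we write $r_M^L$ for its left adjoint, the normalised Jacquet functor. These functors are exact and transitive.

A \emph{datum} is a pair $(M,\tau)$ consisting of a standard Levi subgroup and an irreducible admissible representation of it, taken up to isomorphism. We require that $M=M_0$ if $k$ is archimedean, and that $\tau$ be cuspidal otherwise. We use the following known facts.
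\begin{enumerate}[\rm(F1)]
\item Every irreducible admissible representation of a standard Levi subgroup $L$ embeds in $i_M^L\tau$ for some datum with $M\subseteq L$. See \cite{CM} and \cite[2.5]{BZ}.
\item The lengths of the representations $i_M^G\tau$, over all data, are bounded by a constant $n_1$ depending only on $G$. See \cite[2.8]{BZ} for non-archimedean $k$, and \cite[Proposition 4.1]{KO} and \cite[\S7.2]{Kitagawa} for archimedean $k$.
\item If $k$ is non-archimedean and $i_M^G\tau$, $i_{M'}^G\tau'$ have a common irreducible subquotient, then the two data are conjugate under $W_G$ \cite[2.9]{BZ}.
\item Let $\chi$ and $\chi'$ be unitary characters of $M_0$ with trivial stabiliser in $W_G$. Then $i_{M_0}^G\chi$ is irreducible, and it is isomorphic to $i_{M_0}^G\chi'$ if and only if $\chi'\in W_G\chi$. See \cite{Bruhat56,Bruhat61} and \cite[\S6]{Casselman}.
\end{enumerate}

\section{Adjoints to induction and restriction}\label{sec:lc}

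In this section $G$ is an arbitrary locally compact group.

\begin{theorem}\label{thm:lc}
For a closed subgroup $H\subseteq G$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Ind_H^G:\URep(H)\to\URep(G)$ has an adjoint.
\item $\Res^G_H:\URep(G)\to\URep(H)$ has an adjoint.
\item $[G:H]$ is finite.
\end{enumerate}
When these conditions hold, both functors have index $[G:H]$.
\end{theorem}

The obstruction for induction applies to all subquotients.

\begin{proposition}\label{prop:normaliser}
Let $N\trianglelefteq H$ be closed subgroups of $G$. If $\Ind_{H,N}^G$ has an adjoint, then $[\Norm_G(N):H]$ is finite and is at most $\Index\Ind_{H,N}^G$.
\end{proposition}

\begin{proof}
Write $\cF=\Ind_{H,N}^G$. Each $\cF Z$ carries a projection-valued measure $E$ on $G/H$, and the operators $\cF(t)$ commute with these measures. Put $X=L^2(H/N)$ and $Y=\cF X$. By induction in stages $Y=L^2(G/N)$, and $E(\Omega)$ is multiplication by the indicator function of the preimage of $\Omega$ in $G/N$. Let $C$ be the norm of the inverse of \eqref{eq:adj} for this $X$ and $Y$.

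Let $x_1,\dots,x_n\in\Norm_G(N)$ lie in distinct cosets of $H$. Choose a compact neighbourhood $V$ of the identity such that the sets $\Omega_i=Vx_iH/H$ are disjoint, and a unit vector $\xi\in Y$ supported in $VN/N$. The $G$-map $gN\mapsto gx_iN$ induces, after multiplication by a positive constant, a unitary $T_i\in\B_G(Y,Y)$, and $E(\Omega_i)T_i\xi=T_i\xi$. Write $T_i=\cF(t_i)\eta_Y$ with $\|t_i\|\le C$. Then
\[
1=\|E(\Omega_i)T_i\xi\|=\|\cF(t_i)E(\Omega_i)\eta_Y\xi\|\le C\|E(\Omega_i)\eta_Y\xi\|.
\]
Squaring and summing over $i$ gives $n\le C^2\|\eta_Y\|^2$. If the adjoint is a $*$-functor then $C\le\|\epsilon\|$, which gives the bound by the index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lc}]
Proposition \ref{prop:normaliser} with $N=1$ shows that (a) implies (c), and that $[G:H]\le\Index\Ind_H^G$.

Assume (b), and let $\cR$ be a left adjoint of restriction. Let $X=L^2(G)$ be the left regular representation $\lambda$, let $Y=\Res^G_HX$, and define $C$ as before. Given distinct cosets $Hx_1,\dots,Hx_n$, choose a compact neighbourhood $V$ of the identity such that the sets $Hx_iV$ are disjoint. Choose a unit vector $\xi\in L^2(V)$ and put $y_i=\lambda(x_i)\xi$.

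For $s\in\{\pm1\}^n$, multiplication by $\sum_is_i1_{Hx_iV}$ is an $H$-equivariant contraction $T_s$. So $T_s=t_s\eta_Y$ for some $t_s\in\B_G(\cR Y,X)$ of norm at most $C$. The vector $z_s=\sum_is_i\,x_i^{-1}\cdot\eta_Yy_i\in\cR Y$ satisfies
\[
t_sz_s=\sum_is_i\lambda(x_i)^{-1}T_sy_i=n\xi .
\]
Hence $n^2\le C^2\|z_s\|^2$. The average of $\|z_s\|^2$ over $s$ is $\sum_i\|\eta_Yy_i\|^2\le n\|\eta_Y\|^2$, so $n\le C^2\|\eta_Y\|^2$. This proves (c), and shows that $[G:H]\le\Index\Res^G_H$.

Finally assume (c), and give $G/H$ the counting measure. The classical adjunction has unit $y\mapsto(g\mapsto g^{-1}y)$, of norm $[G:H]^{1/2}$. Its counit is evaluation at the identity, of norm $1$. The adjoints of these two operators give the adjunction on the other side. So (a) and (b) hold, and both indices are at most $[G:H]$.
\end{proof}

\begin{remark}
The vectors $y_i$ also bound the index of the inclusion of group von Neumann algebras. Suppose that $\mathbb E:\VN(G)\to\VN(H)$ is a conditional expectation and that $c\,\mathbb E-\mathrm{id}$ is completely positive. Apply this map to the positive matrix $[\lambda(x_ix_j^{-1})]$ and evaluate at the vector $(y_j)$. Since $\VN(H)y_j\perp y_i$ for $i\ne j$, the result is $cn-n^2\ge0$. Thus $[G:H]\le c$.
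\end{remark}

\section{Adjoints to induction in reductive groups}\label{sec:reductive}

\begin{theorem}\label{thm:main}
Let $G$ be a reductive group over a local field of characteristic zero, and let $N\trianglelefteq H$ be closed subgroups of $G$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\Ind_{H,N}^G:\URep(H/N)\to\URep(G)$ has a left or a right adjoint.
\item $\Ind_{H,N}^G$ has a two-sided adjoint $*$-functor, and has finite index.
\item $\Ind_{H,N}^G\sigma$ has finite length for every irreducible $\sigma\in\URep(H/N)$.
\item There is a parabolic subgroup $P=LU$ with $U\subseteq N\subseteq H\subseteq P$ and $[P:H]<\infty$.
\end{enumerate}
\end{theorem}

Outside the reductive case an adjoint can exist even when $H$ is not cocompact. For $G=k\rtimes k^\times$ and $H=N=k^\times$, the representation $L^2(G/H)$ is irreducible, and $Y\mapsto\B_G(L^2(G/H),Y)$ is adjoint to $\Ind_{H,N}^G$.

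Theorem \ref{thm:main} will follow from the theorems of the next two subsections.

\subsection{Parabolic induction}

\begin{theorem}\label{thm:parabolic}
Let $P=LU$ be a parabolic subgroup of a reductive group $G$ over any local field $k$. Then $\Ind_{P,U}^G:\URep(L)\to\URep(G)$ has a two-sided adjoint $*$-functor. If $m$ is its multiplicity matrix, then
\[
[W_G:W_L]\le\Index\Ind_{P,U}^G=\|m\|^2<\infty .
\]
The first inequality is an equality if $k$ is non-archimedean.
\end{theorem}

\begin{proof}
We may assume that $P$ and $L$ are standard. The functor is the tensor product with a countably generated correspondence from $C^*(G)$ to $C^*(L)$ \cite{Rieffel,Clare}, and both algebras are separable and of type I.

\emph{Existence of the adjoint.} We first divide the data into classes of bounded size, so that data in different classes induce to representations of $G$ with no common irreducible subquotient. For non-archimedean $k$ we take the $W_G$-conjugacy classes and use (F3).

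For archimedean $k$ we classify $\tau$ by the infinitesimal character of $i_{M_0}^G\tau$. This determines the infinitesimal character of $\tau$ up to the action of the complex Weyl group. Since $M_0$ is the product of a compact Lie group and a vector group, the latter character determines the irreducible constituent of $\tau$ on the identity component $M_0^\circ$. That leaves at most $[M_0:M_0^\circ]$ choices of $\tau$. In both cases the size of a class is bounded by a constant $n_2$.

Let $\sigma\in\widehat L$, and embed $\sigma$ in some $i_M^L\tau$ by (F1). Then $i_L^G\sigma$ embeds in $i_M^G\tau$, so its length is at most $n_1$. Being unitary, it is a sum of at most $n_1$ irreducible representations. Each summand determines the class of $(M,\tau)$. Hence all vertices of one component of the graph are subquotients of $i_M^L\tau$ or $i_M^G\tau$, for data $(M,\tau)$ in a single class. The length of $i_M^L\tau$ is at most that of $i_M^G\tau$, so a component has at most $2n_1n_2$ vertices. Proposition \ref{prop:criterion} now gives the adjoint and the formula for the index.

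\emph{The lower bound.} The finite group $W_G$ acts faithfully on the connected Lie group of unramified unitary characters of $M_0$, so some such character $\chi$ has trivial stabiliser. Apply (F4) to $L$ and to $G$. The representations $i_{M_0}^L(w\chi)$, for $w\in W_L\backslash W_G$, are irreducible and pairwise inequivalent, and they all induce to the same irreducible representation of $G$. So one row of $m$ has at least $[W_G:W_L]$ nonzero entries, and $\|m\|^2\ge[W_G:W_L]$.

\emph{The upper bound.} Let $k$ be non-archimedean. For a smooth representation $V$ of finite length, let $c(V)$ be the number of its cuspidal composition factors, counted with multiplicity. If $V$ is a representation of $L$, put
\[
d_L(V)=\sum_{M\subseteq L}c(r_M^LV),
\]
where $M$ runs over the standard Levi subgroups. Define $d_G$ in the same way. These functions are additive on exact sequences, and they are positive on irreducible representations by (F1).

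Let $\pi\in\widehat G$. The number $m(\pi,\sigma)=\dim\Hom_L(r_L^G\pi,\sigma)$ is at most the multiplicity of $\sigma$ as a composition factor of $r_L^G\pi$. By transitivity of the Jacquet functors,
\begin{equation}\label{eq:row}
\sum_{\sigma\in\widehat L}m(\pi,\sigma)d_L(\sigma)\le d_L(r_L^G\pi)\le d_G(\pi).
\end{equation}

Let $\sigma\in\widehat L$. The geometric lemma \cite[2.11--2.12]{BZ} filters $r_M^Gi_L^G\sigma$ with subquotients
\[
i^M_{M\cap wLw^{-1}}\bigl(w\cdot r^L_{L\cap w^{-1}Mw}\,\sigma\bigr).
\]
Here $w$ runs over the minimal-length representatives of $W_M\backslash W_G/W_L$, and all the Levi subgroups that appear are standard. A representation induced from a proper Levi subgroup has no cuspidal subquotient. So only the $w$ with $w^{-1}Mw\subseteq L$ contribute to $c(r_M^Gi_L^G\sigma)$, and each contributes $c(r^L_{w^{-1}Mw}\sigma)$.

Every such $w$ is the shortest element of $wW_L$, so at most $[W_G:W_L]$ elements $w$ occur as $M$ varies. For fixed $w$ the map $M\mapsto w^{-1}Mw$ is injective, so the total contribution of $w$ to $d_G(i_L^G\sigma)$ is at most $d_L(\sigma)$. Therefore
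\begin{equation}\label{eq:column}
\sum_{\pi\in\widehat G}m(\pi,\sigma)d_G(\pi)=d_G(i_L^G\sigma)\le[W_G:W_L]\,d_L(\sigma).
\end{equation}
By Schur's test, \eqref{eq:row} and \eqref{eq:column} give $\|m\|^2\le[W_G:W_L]$.
\end{proof}

\subsection{Induced representations of finite length}

\begin{theorem}\label{thm:length}
Let $G$ be a reductive group over a local field $k$ of characteristic zero, and let $\sigma$ be a nonzero unitary representation of a closed subgroup $H$. Suppose that $\pi=\Ind_H^G\sigma$ has finite length. Then $H$ is open in a unique parabolic subgroup $P=LU$, it contains $U$, and $U$ acts trivially in $\sigma$. If $k$ is archimedean, or if $\sigma$ is trivial, then $[P:H]<\infty$.
\end{theorem}

Restriction of scalars changes neither $G$ nor its parabolic subgroups, so we may assume that $k=\R$ or $k=\Q_p$. Then the closed subgroup $H$ is a Lie subgroup, with Lie algebra $\h\subseteq\g$. Fix an embedding $\mathbf G\subseteq\mathrm{GL}_r$ over $k$. The form $\tr(XY)$ is nondegenerate on $\g$, and the orthogonal complement of a parabolic subalgebra is the Lie algebra of the corresponding unipotent radical.

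\begin{lemma}\label{lem:nilpotent}
Under the hypotheses of Theorem \ref{thm:length}, every $\xi\in\h^\perp$ is a nilpotent matrix.
\end{lemma}

\begin{proof}[Proof for $k=\R$]
Fix $j\ge1$, and identify $\g$ with its dual by the trace form. Symmetrisation gives a $G$-invariant element $z$ of the enveloping algebra, of order at most $j$, whose symbol in degree $j$ is $\zeta\mapsto\tr\zeta^j$. It acts by a scalar on the smooth vectors of each irreducible unitary representation. So some product $u=\prod_{i=1}^l(z-c_i)$, with $l\ge1$, annihilates the space $\pi^\infty$ of smooth vectors.

Let $\varphi\in C_c^\infty(G/H)$ be real-valued. Multiplication by $\varphi$ preserves $\pi^\infty$, and for $X\in\g$ the commutator $[\pi(X),\varphi]$ is multiplication by the derivative $X\varphi$. For $x\in G/H$ define $\xi_x\in\g$ by $\tr(\xi_xX)=(X\varphi)(x)$. The $jl$-fold commutator of $\pi(u)$ with $\varphi$ is multiplication by the continuous function
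\[
x\longmapsto(jl)!\,(\tr\xi_x^j)^l.
\]
Since $\pi(u)=0$ and $\sigma\ne0$, this function vanishes. We can choose $\varphi$ so that $\xi_{eH}=\xi$, because $\h^\perp$ is the cotangent space of $G/H$ at $eH$. Thus $\tr\xi^j=0$ for all $j\ge1$, and $\xi$ is nilpotent.
\end{proof}

\begin{proof}[Proof for $k=\Q_p$]
Give $M_r(\Q_p)$ the maximum norm. Put $\Lambda=\g\cap M_r(\Z_p)$ and $K_n=G\cap(1+p^nM_r(\Z_p))$. For all large $n$ we have
\[
K_n=\exp(p^n\Lambda)\qquad\text{and}\qquad K_n\cap H=\exp(p^n\Lambda\cap\h).
\]
After scaling we may assume that $\xi\in\Lambda$. Let $\psi$ be a character of $\Q_p$ with kernel $\Z_p$. Then
\[
\chi_n(g)=\psi\bigl(p^{1-2n}\tr(\xi(g-1))\bigr)
\]
is a character of $K_n$. For $X\in p^n\Lambda$ we have $\exp X\equiv1+X$ modulo $p^{2n-1}$, so $\chi_n(\exp X)=\psi(p^{1-2n}\tr(\xi X))$. In particular $\chi_n$ is trivial on $K_n\cap H$.

For large $n$ the representation $\sigma$ has a nonzero vector fixed by $K_n\cap H$. The functions supported on $K_nH$ form a copy of $\Ind_{K_n\cap H}^{K_n}\sigma$ in $\pi$. Hence $\chi_n$ occurs in $\pi|_{K_n}$.

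Since $\pi$ has finite length, there is a large $n_0$ such that the translates of the $K_{n_0}$-fixed vectors span a dense subspace. For each large $n$, one of these translates $\pi(g_n)v$ has a nonzero projection onto the $\chi_n$-eigenspace. It follows that
\begin{equation}\label{eq:trivial}
\chi_n\text{ is trivial on }K_n\cap g_nK_{n_0}g_n^{-1}.
\end{equation}

Let $\p_0$ be the Lie algebra of $P_0$. By the Cartan decomposition, $G=\Omega S^+\Omega$ for a compact set $\Omega$, where $S^+$ consists of the elements $s$ of the maximal split torus of $M_0$ with $|\alpha(s)|\ge1$ for all roots $\alpha$ in $\p_0$. Write $g_n=\omega_ns_n\omega_n'$ accordingly. The operators $\Ad(s^{-1})$, for $s\in S^+$, are uniformly bounded on $\p_0$. So there is an integer $c$, independent of $n$, with
\[
\|\Ad(g_n^{-1})X\|\le p^c\|X\|\qquad(X\in\Ad(\omega_n)\p_0).
\]
For $n\ge n_0+c$, the subgroup in \eqref{eq:trivial} therefore contains $\exp(p^n\Lambda\cap\Ad(\omega_n)\p_0)$. The formula for $\chi_n$ now gives
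\[
|\tr(\xi X)|\le p^{1-n}\|X\|\qquad(X\in\Ad(\omega_n)\p_0).
\]
If $\omega$ is a limit point of the sequence $(\omega_n)$, then $\xi$ is orthogonal to $\Ad(\omega)\p_0$. So $\xi$ lies in the Lie algebra of $\omega U_0\omega^{-1}$ and is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
Put $\mathfrak n=\h^\perp$. By Lemma \ref{lem:nilpotent} the quadratic form $\tr X^2$ vanishes on $\mathfrak n$, so $\mathfrak n\subseteq\mathfrak n^\perp=\h$. Invariance of the form gives $[\h,\mathfrak n]\subseteq\mathfrak n$. Thus $\mathfrak n$ is a Lie algebra of nilpotent matrices, and so it is the Lie algebra of a connected unipotent subgroup of $\mathbf G$. Over an algebraic closure this subgroup lies in the unipotent radical of a Borel subgroup. Taking orthogonal complements, we find that $\h$ contains a Borel subalgebra after extension of scalars.

So $\h$ is the Lie algebra of a unique parabolic subgroup $P=LU$, namely its normaliser. The group $H$ normalises $\h$, so it lies in $P$. It is open in $P$ because the two groups have the same Lie algebra.

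Put $\tau=\Ind_H^P\sigma$, so that $\pi=\Ind_P^G\tau$. Choose $a$ in the split centre of $L$ with $a^jua^{-j}\to1$ as $j\to\infty$ for every $u\in U$. We claim that the eigenvectors of $\tau(a)$ span a dense subspace.

If $k=\R$, choose a maximal compact subgroup $K$ with $G=KP$ and $K\cap P\subseteq L$. Then $\pi|_K=\Ind_{K\cap P}^K\tau$. Since $\pi$ is admissible, the $(K\cap P)$-isotypic subspaces of $\tau$ are finite-dimensional. They are invariant under $\tau(a)$, which proves the claim.

If $k=\Q_p$, the Iwahori factorisation \cite[\S1.4]{Casselman} provides arbitrarily small compact open subgroups $K\subseteq G$ such that $C=K\cap P$ satisfies $aCa^{-1}\subseteq C$. The space of fixed vectors $\tau^C$ embeds in $\pi^K$, so it is finite-dimensional. Now $\tau(a)\tau^C=\tau^{aCa^{-1}}\supseteq\tau^C$, and equality holds by dimension. The union of the spaces $\tau^C$ is dense, which again proves the claim.

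We finish with Mautner's argument. If $v$ is an eigenvector of $\tau(a)$ and $u\in U$, then
\[
\|\tau(u)v-v\|=\|\tau(a^jua^{-j})v-v\|\longrightarrow0.
\]
So $U$ acts trivially in $\tau$. As $P/H$ is discrete, $\tau$ is an orthogonal sum of nonzero subspaces indexed by $P/H$ and permuted accordingly, with $\sigma$ at the base point. Therefore $U\subseteq H$, and $U$ acts trivially in $\sigma$.

If $k=\R$, then $P$ has finitely many connected components, so $[P:H]<\infty$. If $k=\Q_p$ and $\sigma$ is trivial, then $\ell^2(P/H)^C$ is finite-dimensional. All orbits of the compact group $C$ on $P/H$ are finite, so $P/H$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{lem:finite}.

Assume (c). Theorem \ref{thm:length}, applied to the trivial representation, gives a parabolic subgroup $P=LU$ with $U\subseteq H\subseteq P$ and $[P:H]<\infty$. The same theorem shows that $U$ acts trivially in every irreducible representation of $H/N$. By the Gelfand--Raikov theorem $U\subseteq N$, which proves (d).

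Assume (d). By induction in stages, $\Ind_{H,N}^G$ is the composite
\[
\URep(H/N)\longrightarrow\URep(H/U)\xrightarrow{\ \Ind_{H/U}^L\ }\URep(L)\xrightarrow{\ \Ind_{P,U}^G\ }\URep(G).
\]
The first functor is inflation. Its adjoint is the functor of $N/U$-fixed vectors, with contractive unit and counit. The other two functors have adjoint $*$-functors with bounded units and counits, by Theorems \ref{thm:lc} and \ref{thm:parabolic}. Composing the three adjunctions gives (b).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Commuting algebras}

The following bound is familiar for unitary principal series and for representations induced from the discrete series. It holds for every irreducible unitary inducing representation.

\begin{corollary}
Let $P=LU$ be a parabolic subgroup of a reductive group $G$ over a non-archimedean local field. For each $\sigma\in\widehat L$, the commuting algebra of $\Ind_{P,U}^G\sigma$ has dimension at most $[W_G:W_L]$. Each $\pi\in\widehat G$ occurs in $\Ind_{P,U}^G\sigma$ for at most $[W_G:W_L]$ classes $\sigma\in\widehat L$.
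\end{corollary}

\begin{proof}
The sum of the squares of the entries in any row or column of $m$ is at most $\|m\|^2=[W_G:W_L]$.
\end{proof}

\subsection{Systems of imprimitivity}

A \emph{system of imprimitivity} for $\pi$ is a projection-valued measure $E$ on a standard Borel $G$-space, with $\pi(g)E(S)\pi(g)^{-1}=E(gS)$. We do not assume that the action is transitive.

\begin{corollary}
Let $\pi$ be an irreducible unitary representation of a reductive group $G$ over a local field of characteristic zero. Every system of imprimitivity for $\pi$ is concentrated on a single orbit $G/H$, where $H$ is open in a parabolic subgroup $P=LU$ and contains $U$. The system is induced from a representation of $H/U$.
\end{corollary}

\begin{proof}
By \cite{Varadarajan} we may assume that the underlying $G$-space $\Omega$ is compact and metrisable, with a continuous action. Each orbit $O$ is Borel, and $E(O)$ is $0$ or $1$ by irreducibility. Suppose that $E(O)=0$ for every orbit, and disintegrate the Hilbert space over $(\Omega,\mu)$, where the finite measure $\mu$ has the same null sets as $E$.

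For $f\in C_c^\infty(G)$ the operator $\pi(f)$ is of trace class, so it has a square-integrable operator-valued kernel on $\Omega\times\Omega$. We have $E(S)\pi(f)E(T)=0$ whenever $S\times T$ misses the closed set
\[
D=\{(gy,y)\mid g\in\supp f,\ y\in\Omega\}.
\]
The complement of $D$ is a countable union of such rectangles, so the kernel vanishes almost everywhere off $D$. Since orbits are null, $D$ is null by Fubini's theorem. So $\pi(f)=0$ for all $f$, which is impossible.

Hence $E$ is concentrated on one orbit $G/H$. By Mackey's imprimitivity theorem the system is induced from $H$, and Theorem \ref{thm:length} applies.
\end{proof}

\subsection{The Haagerup tensor product}

We use the notation of \cite{Crisp}. Hilbert spaces carry the column operator space structure, and an isomorphism of operator modules is a completely bounded module map with completely bounded inverse. Let $F$ be a correspondence from $A$ to $B$ on which $A$ acts by compact operators. Then $\cF^*=F^*\otimes^h_A-$ is left-adjoint to $\cF=F\otimes^h_B-$ on operator modules, with contractive adjunction isomorphisms in both directions \cite[Theorem 2.17]{CH}, \cite[Theorem 3.1]{Crisp}. This applies to Rieffel's correspondence $I_H^G$ when $H$ is cocompact. It also applies to the correspondence $C^*(G/U)$ from $C^*(G)$ to $C^*(L)$ that implements parabolic induction.

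\begin{corollary}
\begin{enumerate}[\rm(a)]
\item Let $P=LU$ be a parabolic subgroup of a reductive group $G$ over a local field, and let $\cR$ be the adjoint from Theorem \ref{thm:parabolic}. For $Y\in\URep(G)$ there are natural isomorphisms of operator $C^*(L)$-modules
\[
C^*(G/U)^*\otimes^h_{C^*(G)}Y\cong\cR Y.
\]
\item Let $H$ be a closed cocompact subgroup of infinite index in a locally compact group $G$. Then the operator module $(I_H^G)^*\otimes^h_{C^*(G)}L^2(G)$ is not isomorphic to a unitary representation of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $u_Y:\cF^*Y\to\cR Y$ correspond to $\eta_Y:Y\to\cF\cR Y$ under the operator module adjunction. Compare the two adjunctions. Every completely bounded module map $\varphi$ from $\cF^*Y$ to a unitary representation of $L$ equals $tu_Y$ for a unique intertwining operator $t$, and $\|t\|\le\|\epsilon\|\,\|\varphi\|_{\mathrm{cb}}$. Uniqueness implies that $u_Y$ has dense range.

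Realise $Z=\cF^*Y$ completely isometrically as a submodule of $\B(K,X)$, where $K$ is a Hilbert space and $X\in\URep(L)$ \cite[Theorem 3.3.1]{BLM}. Let $\xi_1,\dots,\xi_n\in K$, and let $K_0$ be their span. The evaluation map
\[
\cF^*(Y\otimes K_0)=Z\otimes^hK_0\longrightarrow X
\]
is a completely contractive module map. By naturality $u_{Y\otimes K_0}=u_Y\otimes\mathrm{id}_{K_0}$. So for $[z_{ij}]\in M_n(Z)$ we have
\begin{align*}
\sum_i\Bigl\|\sum_jz_{ij}\xi_j\Bigr\|^2
&\le\|\epsilon\|^2\sum_i\Bigl\|\sum_ju_Y(z_{ij})\otimes\xi_j\Bigr\|^2\\
&\le\|\epsilon\|^2\,\bigl\|[u_Y(z_{ij})]\bigr\|^2\sum_j\|\xi_j\|^2 .
\end{align*}
Thus $\|[z_{ij}]\|\le\|\epsilon\|\,\|[u_Y(z_{ij})]\|$, and $u_Y$ is an isomorphism.

(b) Otherwise, for $Y=L^2(G)$, there would be a unitary representation $\cR Y$ of $H$ and a map $\eta_Y$ making \eqref{eq:adj} bijective for all $X\in\URep(H)$. The proof of Proposition \ref{prop:normaliser} with $N=1$ uses no other object $Y$, so $[G:H]$ would be finite.
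\end{proof}

\section*{Appendix: Adjoints from bounded multiplicities}

We prove Proposition \ref{prop:criterion} by splitting $\cF$ into finitely many partial equivalences.

We use the structure theory of separable type I algebras \cite[4.6 and 8.6]{Dixmier}. The spectrum $\widehat B$ is a standard Borel space, with a Borel field of representatives $X_\sigma$. Every separable representation has the form $\int^\oplus X_\sigma\otimes M_\sigma\,d\mu(\sigma)$. If two representations are written over the same measure, then the intertwining operators between them are exactly the bounded operators $\int^\oplus1\otimes t_\sigma\,d\mu(\sigma)$. Bounded Borel functions on $\widehat B$ act naturally on all representations. The same holds for $A$, with representatives $Y_\pi$. The functor $\cF$ commutes with direct sums and direct integrals, as one sees from the formula for the inner product on $F\otimes_BX$.

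We also use two selection theorems \cite[18.10 and 18.18]{Kechris}. First, the domain of an at most $n$-to-one Borel map of standard Borel spaces splits into $n$ Borel sets on which the map is injective. Second, if $S$ is standard Borel and $Z$ is Polish, then a Borel subset of $S\times Z$ with nonempty compact sections contains the graph of a Borel map $S\to Z$.

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
\emph{A Borel decomposition.} After partitioning $\widehat B$ by dimension, we may realise the representations $\cF X_\sigma$ on a fixed Hilbert space. Their commutants are finite-dimensional, and are spanned by a sequence of Borel fields $a_l(\sigma)$ \cite{Effros}. A projection $p$ in the commutant is minimal or zero exactly when $pa_l(\sigma)p\in\C p$ for all $l$. So the tuples $(\sigma,p_1,\dots,p_n)$ of such projections with $\sum_ip_i=1$ form a Borel set, for the strong topology on projections. Its sections over $\widehat B$ are nonempty and compact. Choose a Borel selection $p_i(\sigma)$.

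Where $p_i(\sigma)\ne0$, the class of $p_i(\sigma)\cF X_\sigma$ in $\widehat A$ is a Borel function of $\sigma$. This function is at most $n$-to-one, by the hypothesis on the graph. Split its domain into Borel sets on which it is injective. We obtain finitely many Borel isomorphisms $\theta_j:S_j\to T_j$ between Borel sets $S_j\subseteq\widehat B$ and $T_j\subseteq\widehat A$. The unitary equivalences between two equivalent irreducible representations form a circle. A second selection therefore gives Borel fields of isometric intertwining operators
\[
v_j(\sigma):Y_{\theta_j(\sigma)}\to\cF X_\sigma\quad(\sigma\in S_j),\qquad
\sum_{j:\,\sigma\in S_j}v_j(\sigma)v_j(\sigma)^*=1.
\]

\emph{Construction of the adjoint.} For separable $X=\int^\oplus X_\sigma\otimes M_\sigma\,d\mu$, the projections $\int^\oplus_{S_j}v_j(\sigma)v_j(\sigma)^*\otimes1\,d\mu$ decompose $\cF X$ into orthogonal summands
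\[
\cF_jX\cong\int^\oplus_{T_j}Y_\pi\otimes M_{\theta_j^{-1}(\pi)}\,d(\theta_{j*}\mu)(\pi).
\]
The description of intertwining operators shows that this decomposition is natural in $X$. It also shows that $\cF_j$ kills the representations concentrated off $S_j$, and is an isometric equivalence from the separable representations concentrated on $S_j$ to those concentrated on $T_j$.

These statements extend to all representations. Indeed, every representation is a direct sum of separable ones, and an intertwining operator between two such sums is a matrix of intertwining operators whose finite corners are uniformly bounded.

Let $\cR_j$ be the $*$-functor that takes the part of a representation concentrated on $T_j$ and then applies the inverse equivalence. It is adjoint to $\cF_j$, with unit and counit satisfying $\eta_j^*\eta_j=1_{T_j}$ and $\epsilon_j\epsilon_j^*=1_{S_j}$. Hence $\cR=\bigoplus_j\cR_j$ is adjoint to $\cF=\bigoplus_j\cF_j$. The unit is the column $(\eta_j)$ and the counit is the row $(\epsilon_j)$. By construction $\cR\pi\cong\bigoplus_\sigma\sigma^{\oplus m(\pi,\sigma)}$.

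\emph{The upper bound for the index.} Let $\mathsf A$ be the adjacency matrix of the graph. It is a direct sum of blocks of bounded size with bounded entries, so its norm $\|m\|$ is finite. It preserves bounded Borel functions, being a finite sum of the operators of composition with $\theta_j^{\pm1}$. For $t>\|m\|$ put
\[
d=\sum_{l\ge0}t^{-l}\mathsf A^l\mathbf 1 .
\]
This is a Borel function on $\widehat A\sqcup\widehat B$. Estimating on each component, we find that $1\le d\le\sqrt n\,(1-\|m\|/t)^{-1}$. Also $\mathsf Ad=t(d-\mathbf 1)\le td$.

Put $w_j(\sigma)=d(\sigma)/d(\theta_j\sigma)$ on $S_j$. Replace $\eta_j$ by $\eta_j(w_j\circ\theta_j^{-1})^{1/2}$ and $\epsilon_j$ by $w_j^{-1/2}\epsilon_j$. These are again the unit and counit of an adjunction between $\cR_j$ and $\cF_j$. For the resulting adjunction between $\cR$ and $\cF$, the operators $\eta^*\eta$ and $\epsilon\epsilon^*$ are given by the Borel functions
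\[
\pi\longmapsto\sum_{j:\,\pi\in T_j}\frac{d(\theta_j^{-1}\pi)}{d(\pi)}
\qquad\text{and}\qquad
\sigma\longmapsto\sum_{j:\,\sigma\in S_j}\frac{d(\theta_j\sigma)}{d(\sigma)}.
\]
Both are restrictions of $\mathsf Ad/d\le t$. Thus $\Index\cF\le t^2$ for every $t>\|m\|$.

\emph{The lower bound for the index.} Take any adjunction in which $\cR$ is a $*$-functor. For $\pi\in\widehat A$ and $\sigma\in\widehat B$, the map \eqref{eq:adj} is a linear isomorphism between the Hilbert spaces $\B_B(\cR\pi,\sigma)$ and $\B_A(\pi,\cF\sigma)$. Choose an orthonormal basis $(T_e)$ of the second space whose preimages $t_e$ are orthogonal. We index it by the edges $e$ between $\pi=\pi_e$ and $\sigma=\sigma_e$, and we put $c_e=\|t_e\|^2$.

For fixed $\pi$, the column $(c_e^{-1/2}t_e)_{\pi_e=\pi}$ is a coisometry, and it corresponds to the column $(c_e^{-1/2}T_e)$. For fixed $\sigma$, the row $(T_e)_{\sigma_e=\sigma}$ is unitary, and it corresponds to the row $(t_e)$. Hence
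\[
\sum_{\pi_e=\pi}c_e^{-1}\le\|\eta\|^2\qquad\text{and}\qquad\sum_{\sigma_e=\sigma}c_e\le\|\epsilon\|^2.
\]
For unit vectors $x\in\ell^2(\widehat A)$ and $y\in\ell^2(\widehat B)$, the Cauchy--Schwarz inequality gives
\[
\sum_e|x(\pi_e)y(\sigma_e)|\le\Bigl(\sum_ec_e^{-1}|x(\pi_e)|^2\Bigr)^{1/2}\Bigl(\sum_ec_e|y(\sigma_e)|^2\Bigr)^{1/2}\le\|\eta\|\,\|\epsilon\|.
\]
So $\|m\|^2\le\Index\cF$.
\end{proof}

\end{document}
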